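# A two-dimensional classical memory stable against strong and nonlocal perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanian, Davydova, Lin and Thorngren recently gave a 2D classical memory that survives weak, exponentially localized perturbations. We construct one that needs neither assumption. For any $a>1$ and any $\Lambda$, a finite-range model on an $L\times L$ square stores $\Theta(L)$ bits for time $e^{\Theta(\beta L)}$ under every classical perturbation with $\beta\sup_x\sum_{X\ni x}|X|^a\|V_X\|_\infty\le\Lambda$. The supports $X$ are arbitrary. The stored states keep asymptotically equal Gibbs weights, and we prove that no finite-range 2D model achieves all of this with $a\le1$. The proof replaces the cluster expansion by a comparison with random erasures.

## 1 Introduction

A classical memory is a spin system that holds information in contact with a heat bath, without active error correction. The 2D Ising model is the standard example, but an arbitrarily weak field erases it. A robust memory must also hide the stored value from the perturbation. Wegner's gauge theory does this in three dimensions [3–5]. Balasubramanian, Davydova, Lin and Thorngren [1] showed that a hierarchical code from Ref. [2] does it in two.

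Their theorem rests on a cluster expansion, which asks two things of the perturbation. It must be weak compared with the temperature, and its terms must decay exponentially in the size of the connected hull of their support. The second condition excludes every power-law tail, however small. In this paper we remove both requirements, and we determine how fast many-body terms must decay with the number of spins they involve.

Related results concern quantum memories in three or more dimensions. Yuan [6] obtains capacity and log-lifetime within polylogarithmic factors of optimal, and Refs. [7, 8] treat weak perturbations. Morris and Malz [9] allow sufficiently small perturbations that couple arbitrarily many distant qubits, for the 4D toric code, certain qLDPC codes and the 3D code of Ref. [2].

### 1.1 Results

#### 1.1.1 Thermal dynamics and main theorem statement

Spins take values in $\mathbb F_2$. A perturbation is a sum $V=\sum_XV_X$, where $V_X$ is any real function of the spins in a nonempty set $X$. We measure it by
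$$\|V\|_a=\sup_x\sum_{X\ni x}|X|^a\,\|V_X\|_\infty ,$$
where $|X|$ is the number of spins in $X$. This norm ignores where the spins are.

Let $\pi=\pi_{H+V}$ be the Gibbs distribution at inverse temperature $\beta$. Under Glauber dynamics, a spin flips at rate $(1+e^{\beta\Delta})^{-1}$, where $\Delta$ is the resulting change in $H+V$. A memory is specified by disjoint sets of configurations $A_b$. The decoder returns $b$ on $A_b$, and, as in Ref. [1], the encoder samples from $\pi(\cdot\mid A_b)$.

**Theorem 1.** *There are absolute constants $c,\beta_c>0$ with the following property. For every $a>1$ and $\Lambda<\infty$ there is an integer $q$ such that, for all large $L$, there exist:*

- *a Hamiltonian $H$ with at most $40q$ spins on each edge of an $L\times L$ square grid, which is a sum of unit-strength parity checks, each on edges that meet at one site;*
- *an integer $k\ge cL$ and disjoint sets $A_b$, $b\in\mathbb F_2^k$.*

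*For every $\beta\ge\beta_c$ and every $V$ with $\beta\|V\|_a\le\Lambda$:*

*(i) $\pi(A_b)=(1+o(1))2^{-k}$ as $L\to\infty$, uniformly in $b$, $\beta$ and $V$;*

*(ii) Glauber dynamics started from $\pi(\cdot\mid A_b)$ leaves $A_b$ by time $t$ with probability at most $t\,e^{-c\beta L}$.*

The theorem covers all pair interactions with $\sup_x\sum_y|J_{xy}|$ suitably bounded, including summable power laws and mean-field couplings. Since $\beta_c$ does not depend on $\Lambda$, the perturbation can be much stronger than the checks of $H$. The price is the constant $q$. Some dependence of the model on $\Lambda$ is unavoidable, since a strong enough field pins any fixed model.

At bounded spin density, the norm used in Ref. [1] dominates $\|V\|_a$ up to a constant. Theorem 1 therefore implies the main theorem of that paper. In terms of the number of spins $N$, the guarantees compare as follows.

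| | Ref. [1] | Theorem 1 |
|---|---|---|
| Spatial decay of $V$ | exponential | none |
| Weight on many-body terms | exponential | any power above 1 |
| Strength of $\beta V$ | a small constant | any prescribed constant |
| Log-lifetime | $N^\alpha$, with $\alpha\approx0.12$ from the proof | order $\beta\sqrt N$ |
| Stored bits | a power of $N$, at a cost in lifetime | order $\sqrt N$ |

The range of $a$, the lifetime and the capacity in Theorem 1 are all optimal.

**Theorem 2.** *Fix $\beta$, and consider Hamiltonians on $L\times L$ squares with bounded range, spin density and interaction strength per spin. Suppose that at $V=0$ there are disjoint sets $A_b$, $b\in\mathbb F_2^k$, $k\ge1$, that satisfy (i) and satisfy (ii) with the bound $te^{-\gamma L}$ for a fixed $\gamma>0$. Then $\gamma=O(1+\beta)$ and $k=O(L)$.*

*Let $A$ be the union of the $A_b$ with first bit $0$. For every $0\le a\le1$ and $\Lambda>0$ there is $c'>0$ such that, for large $L$, some $V$ with $\beta\|V\|_a\le\Lambda$ has*
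$$\pi_{H+V}(A)\,/\,\pi_{H+V}(A^c)\ \ge\ \exp(c'L^{1-a}).$$
*In particular, (i) fails for this $V$.*

#### 1.1.2 Overview of the construction

The model is a network of horizontal and vertical lines with linear constraints at their crossings. We refine it repeatedly. Each line becomes a bundle of strands that carries an encoded symbol, and the bundle is crossed by short rungs of two kinds. *Checks* make it costly to change the symbol along the bundle. *Masks* randomize the strands, so that the symbol cannot be read from a few of them.

Checks and masks play the roles of the repetition and parity steps of Refs. [1, 2]. Here they act at the same scale, through a random CSS pair of codes [10] whose rate tends to one with the level. The loss of density over all levels is then only a constant. At the top we place a random code, chosen to detect every fault pattern of weight up to a constant times $L$.

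Growing high-rate concatenation comes from fault-tolerant computation [11, 12], as does the level-by-level counting of faults [13]. The masks follow private circuits [14]. Refining a seed code that has a large energy barrier is also the strategy of Ref. [6].

#### 1.1.3 Proof outline

Following Refs. [1, 5], we average $e^{-\beta V}$ over the gauge group to obtain an effective interaction $V_{\rm eff}$. We do not expand it. Instead, an Edwards–Sokal representation [15] turns $V$ into a random family of *erased* supports. A similar step reduces noisy leakage to random probing in cryptography [16].

A flip changes $V_{\rm eff}$ only slightly if, with good probability, a gauge transformation moves it off the erased spins. Section 3 shows by duality that this is so. The outcome is that $\beta V_{\rm eff}$ is Lipschitz in the number of violated constraints, with an absolute constant. Section 4 combines this with a Peierls argument based on witnesses, as in Refs. [1, 2]. Theorem 2 is proved in Appendix C.

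### 1.2 Outlook

For $a\le1$, Theorem 2 rules out equal weights. It does not decide whether a long lifetime alone can survive there. Our construction is probabilistic and its constants are very large, so a small explicit model would be of interest. We do not treat quantum perturbations, and the encoder depends on $V$, as it does in Ref. [1].

## 2 The 2D classical code

### 2.1 Networks and their duals

Let $E=\mathbb F_2^\kappa$, and call its elements *symbols*. A *network* over $E$ is a finite family of horizontal and vertical lattice segments, called *lines*, directed right or up. Parallel lines are disjoint, and every interior site of a line is interior to a perpendicular line. Such a crossing is a *gate*. One of its lines is the *control*, the other is the *target*, and it carries a linear map $M:E\to E$. Each line is either *free* or *pinned*. The *nodes* are the gates and the ends of lines, so a site holds at most two nodes.

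A configuration puts a symbol on each edge. Suppose the control at a gate carries $x$ and then $x'$, and the target carries $y$ and then $y'$. The *jump* at the gate is
$$(x'+x,\ \ y'+y+Mx).$$
Its components are the control jump and the target jump. At an end of a pinned line, the jump is the adjacent symbol. At an end of a free line, it is zero.

A *fault* is a node with nonzero jump, and a *solution* is a configuration without faults. A configuration *vanishes at* a node if it is zero on all edges there.

Let $R_v$ be the space of assignments to the edges at $v$ with zero jump. The *dual network* exchanges free with pinned and control with target, and transposes each $M$. Its local spaces are $R_v^\perp$, as in Forney's duality for codes on graphs [17].

We use the following fact for arbitrary graphs, subspaces $R_v$ and offsets $\tau_v$. There is a configuration $s$ with $s|_v\in\tau_v+R_v$ for all $v$ if and only if
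$$\sum_v\langle z|_v,\tau_v\rangle=0\quad\text{for every $z$ with }z|_v\in R_v^\perp\text{ for all }v. \tag{2.1}$$
This is the solvability condition for choosing elements of $\tau_v+R_v$ that agree on every edge.

### 2.2 Construction: the replacement step

Fix an even integer $f$, put $m=100f$, and fix $n>2m$. Put $K=n+4m$ and assume $|E|\ge2K^2$. Let $W=E^n$. The *weight* of a vector in $W$ is its number of nonzero symbols. The replacement uses the following data:

- subspaces $D\subset C\subset W$ with $\dim D=\operatorname{codim}C=m\kappa$;
- $2m$ linear maps $\mu_j:E\to D$, and $2m$ linear maps $\chi_j:W\to E$ that vanish on $C$;
- for each linear map $M$ on $C/D$, a linear map $\hat M$ on $W$ that preserves $C$ and $D$ and induces $M$.

It turns a network $\mathcal N^+$ over $C/D$ into a network $\mathcal N$ over $E$.

**Strands.** A site $v$ becomes the square $Kv+[0,n)^2$. A line becomes $n$ parallel *strands* of the same type, free or pinned. They pass through the squares of its gates and stop on reaching the squares of its ends.

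**Cores.** A gate with map $M$ becomes $n^2$ gates with the same control direction, whose maps are the blocks of $\hat M$. Without faults, control strands carrying $x$ add $\hat Mx$ to the target strands. An end becomes $n$ ends. These new nodes form the *core* of the old node.

**Cables.** Between consecutive squares, the strands are crossed by $4m$ *rungs*, which extend one step beyond them on each side. Half are masks. A mask is a free control line that, carrying $\xi$, adds $\mu_j\xi$ to the strands. The others are checks. A check is a pinned target line that accumulates $\chi_jx$ from the strands, and so imposes $\chi_jx=0$. This piece of $\mathcal N$ is the *cable* of the old edge.

The *gadget* of a node $v$ consists of the nodes in its core and in the cables of its edges. It has at most $2K^2$ nodes, all within $\ell^\infty$ distance $K$ of $Kv$. Each node of $\mathcal N$ lies in at most two gadgets.

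The dual of $\mathcal N$ arises from the dual of $\mathcal N^+$ in the same way. It uses the pair $C^\perp\subset D^\perp$, masks $\chi_j^T$, checks $\mu_j^T$ and maps $\hat M^T$. We identify $D^\perp/C^\perp$ with the dual space of $C/D$.

In a cable, the strands carry vectors $x(0),\dots,x(4m)\in W$, which we call *sections*. The first and last are the *ports*. A section is *clean* if it lies in $C$. Fix a linear map $W\to C/D$ that extends the quotient map. The *value* of the cable is the image of its first clean section, or of $x(0)$ if none is clean. The values of all cables form a configuration $\operatorname{val}(s)$ of $\mathcal N^+$.

### 2.3 Properties of the replacement

**Lemma 1 (Fault tolerance).** *The data can be chosen so that, for every $\mathcal N^+$, the following hold in $\mathcal N$ and in its dual.*

*(a) In a cable without faults, all sections are clean and lie in one class modulo $D$. Any two vectors of $C$ in the same class are the ports of a fault-free configuration of the cable.*

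*(b) If the gadget of $v$ contains at most $f$ faults of $s$, then $\operatorname{val}(s)$ has zero jump at $v$.*

The proof is in Appendix A. By (a), on any cable where $g$ has no faults,
$$\operatorname{val}(s+g)=\operatorname{val}(s)+\operatorname{val}(g). \tag{2.2}$$

**Lemma 2 (Refilling).** *Let $s$ and $y$ be configurations of $\mathcal N$ and $\mathcal N^+$, and let $B$ be a set of nodes of $\mathcal N^+$. Suppose every edge $e$ with exactly one endpoint in $B$ has a fault-free cable of value $y_e$. Then $s$ can be changed, only on edges with both endpoints in gadgets of $B$, so that every edge $e$ meeting $B$ has value $y_e$ and all faults in these gadgets lie in the cores of faults of $y$.*

*Proof.* At each $v\in B$, choose the ports in $C$, in the classes given by $y$. If $y$ has zero jump at $v$, they can be chosen so that the core has a fault-free filling. At a gate, choose input representatives and apply $\hat M$. At a pinned end, take the zero port. Keep the ports at nodes outside $B$, and fill each cable meeting $B$ by Lemma 1(a). ∎

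Taking $B$ to be all nodes *lifts* any $y$ to a configuration of value $y$ with faults only in the cores of faults of $y$.

For a set $U$ of nodes of $\mathcal N$, let $U^+$ be the set of nodes whose gadget contains more than $f$ nodes of $U$.

**Lemma 3 (Hiding).** *Suppose $y$ vanishes at $U^+$, and the gadgets of its faults do not meet $U$. Then some configuration of $\mathcal N$ has value $y$, vanishes at $U$, and has faults only in the cores of faults of $y$.*

*Proof.* Modify the local conditions of $\mathcal N$. At nodes of $U$, require all symbols to be zero. In the cores of faults of $y$, require nothing. Subdivide the first port of each cable $e$ by one new node, which requires its two sides to be equal and to lie in the class $y_e$. We need a configuration satisfying these conditions.

By (2.1), it suffices to show that $\sum_e\langle\lambda_e,y_e\rangle=0$ for every $z$ of the following kind. It is a dual configuration with faults only in $U$, it vanishes at the cores of faults of $y$, and it changes by some $\lambda_e\in D^\perp$ across each new node.

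Define the dual value $z_{e,v}$ of the cable $e$ as seen from an endpoint $v$. At the final endpoint, it is the value of the cable. At the initial endpoint, we first add a fault-free dual configuration of the cable with all sections equal to $\lambda_e$, so that the port matches the core. By (2.2), the two values differ by the class of $\lambda_e$. Hence
$$\sum_e\langle\lambda_e,y_e\rangle=\sum_v\sum_{e\ni v}\langle z_{e,v},y_e\rangle .$$

Each inner sum vanishes. If $v\in U^+$, then $y$ vanishes at $v$. If $v$ is a fault of $y$, its dual cables are fault-free and have zero ports at $v$, so every $z_{e,v}=0$. In the remaining case $y|_v\in R_v$, and the dual values lie in $R_v^\perp$ by Lemma 1(b). ∎

### 2.4 The hierarchy and the Hamiltonian

The network $\mathcal N_i$ is obtained from $\mathcal N_{i+1}$ by a replacement with parameters
$$f_i=200\cdot2^{i+1},\qquad m_i=100f_i,\qquad n_i=(i+3)^2m_i,\qquad K_i=n_i+4m_i .$$
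Its symbol space $E_i$ has dimension $\kappa_i$, with $\kappa_0=40$ and $\kappa_{i+1}=(n_i-2m_i)\kappa_i$. Then $|E_i|\ge2K_i^2$, and we fix the data of Lemma 1 once for each level.

Put $r_0=d_0=1$, $r_{i+1}=K_ir_i$ and $d_{i+1}=2^{i+1}d_i$. We have $\sum_im_i/n_i<\infty$, $\log r_i\asymp i^2$ and $\log(r_i/d_i)=O(i\log i)$. Therefore
$$\kappa_i\asymp r_i,\qquad \kappa_i\le40r_i,\qquad K_i=r_i^{o(1)},\qquad d_i=r_i^{1-o(1)} . \tag{2.3}$$

A level-$i$ node at site $v$ has physical position $r_iv$. The *region* of a level-0 node is the node itself. The region of a higher node is the union of the regions of the nodes in its gadget. It lies within distance $2r_i$ of the node's position.

Given $L$, let $h$ be the largest level with $15r_h\lceil r_h/d_h\rceil\le L$, and put $\ell=\lfloor L/(15r_h)\rfloor$. Then
$$r_h/d_h\le\ell\le r_h^{o(1)},\qquad \nu:=\kappa_h\ell\asymp L . \tag{2.4}$$
The top network $\mathcal N_h$ has $\ell$ free horizontal lines, which control $10\ell$ pinned vertical lines. It has at most $32\ell^2$ nodes. Its gate maps are chosen in Sec. 4.2, and nothing before that depends on the choice. The network $\mathcal N_0$ fits in an $L\times L$ square.

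Finally, represent each bit on each edge of $\mathcal N_0$ as the parity of $q$ spins. A spin configuration $s$ thus determines a configuration $s_0$ of $\mathcal N_0$. We define
$$H(s)=\text{the number of nonzero bits in the jumps of }s_0 .$$
Each of these bits is a parity check on edges meeting at one site, and each spin enters $O(1)$ checks.

Set $s_{i+1}=\operatorname{val}(s_i)$. Let $F_0=F_0(s)$ be the set of faults of $s_0$, and let $F_{i+1}=F_i^+$. By Lemma 1(b), the faults of $s_i$ lie in $F_i$.

If $H(g)=0$, then every $g_i$ is a solution and $(s+g)_i=s_i+g_i$. The *gauge group* is
$$\mathcal G=\{g:\ H(g)=0,\ g_h=0\}.$$

## 3 Effective perturbation strength

### 3.1 Gauge averaging and random erasures

Define $V_{\rm eff}$ by
$$e^{-\beta V_{\rm eff}(s)}=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}e^{-\beta V(s+g)} .$$
Since $H$ is $\mathcal G$-invariant, $H+V$ and $H+V_{\rm eff}$ give the same probability to every $\mathcal G$-invariant set.

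Let $\omega$ be a random family of supports that contains each $X$ independently with probability $p_X=1-e^{-2\beta\|V_X\|_\infty}$. Call the spins in $\bigcup_{X\in\omega}X$ *erased*. We use Harris's inequality [18]: decreasing functions of independent Bernoulli variables are positively correlated.

**Lemma 4 (Erasure comparison).** *Let $P(s')$ be the probability that some element of $s'+\mathcal G$ is zero on all erased spins. Then, for all $s$,*
$$\beta\,|V_{\rm eff}(s+s')-V_{\rm eff}(s)|\le-\log P(s').$$

*Proof.* Write $e^{-\beta V_X-\beta\|V_X\|_\infty}=1-p_X+p_X\phi_X$, where $0\le\phi_X\le1$ depends only on the spins in $X$. Up to a factor independent of $s$,
$$e^{-\beta V_{\rm eff}(s)}=\mathbb E\,\Phi_s(\omega),\qquad \Phi_s(\omega)=\sum_{g\in\mathcal G}\prod_{X\in\omega}\phi_X(s+g).$$
Let $I$ be the indicator of the event defining $P(s')$. When $I=1$, a shift of $g$ shows that $\Phi_{s+s'}=\Phi_s$. Both $I$ and $\Phi_s$ are decreasing in $\omega$, so
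$$\mathbb E\,\Phi_{s+s'}\ge\mathbb E[I\Phi_s]\ge P(s')\,\mathbb E\,\Phi_s .$$
Exchanging $s$ and $s+s'$ gives the other direction. ∎

### 3.2 Moving a flip off the erased spins

A bit of $\mathcal N_0$ is *exposed* if all $q$ of its spins are erased. Let each edge, with its bits and spins, be *owned* by one of its endpoints. Let $U_0$ be the set of nodes that own an exposed bit, and let $U_{i+1}=U_i^+$. These sets increase with $\omega$.

**Lemma 5.** *Suppose that $U_h=\varnothing$ and that, for each $i<h$, no gadget meets both $U_i$ and $F_i(s)$. Then some element of $s+\mathcal G$ is zero on all erased spins.*

*Proof.* Starting from $g_h=0$, we construct solutions $g_i$ with $\operatorname{val}(g_i)=g_{i+1}$ such that $s_i+g_i$ vanishes at $U_i$.

Given $g_{i+1}$, put $y=s_{i+1}+g_{i+1}$. Its faults lie in $F_{i+1}$, so their gadgets meet $F_i$ and hence miss $U_i$. Lemma 3 gives a configuration $\hat y$ of value $y$ that vanishes at $U_i$. By (2.2), $s_i+\hat y$ has value $g_{i+1}$.

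Let $B$ be the set of nodes whose gadget meets $F_i$. All faults of $s_i+\hat y$ lie in gadgets of $B$, and a cable with only one endpoint in $B$ contains none. Lemma 2 therefore changes $s_i+\hat y$ into a solution $g_i$ of value $g_{i+1}$. The gadgets of $B$ miss $U_i$, so no edge at $U_i$ changes. Thus $s_i+g_i=\hat y=0$ there.

At the bottom, $s_0+g_0$ is zero on every exposed bit. Each other bit has an unerased spin, on which we place its parity, setting all remaining spins to zero. The resulting spin configuration lies in $s+\mathcal G$. ∎

**Lemma 6 (Erasure estimate).** *Fix $a>1$ and $\Lambda$. There is $\zeta>0$ such that, for every $\eta>0$, one can choose $q$ so that*
$$\mathbb P(v\in U_i)\le\eta\,r_i^{-\zeta}$$
*for all $L$, all $V$ with $\beta\|V\|_a\le\Lambda$, all levels $i$ and all nodes $v$ of $\mathcal N_i$.*

The proof is in Appendix B. The threshold $a=1$ has a simple origin. A level-$i$ region has area about $r_i^2$, and about $d_i\approx r_i$ erasures are needed to expose it. The expected number of supports that supply this many on their own is at most about $r_i^2/d_i^{1+a}\approx r_i^{1-a}$.

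### 3.3 Main result

**Theorem 3.** *Fix $a>1$ and $\Lambda$. There are $q$ and $\epsilon_L\to0$ such that, whenever $\beta\|V\|_a\le\Lambda$, all spin configurations $s,s'$ satisfy*
$$\beta\,|V_{\rm eff}(s+s')-V_{\rm eff}(s)|\le|F_0(s')|\log2+\epsilon_L .$$

*Proof.* For a level-0 node $x$, let $I_x$ be the event that, for each $i<h$, no node of $U_i$ lies within physical distance $3r_{i+1}$ of $x$. There are $O(K_i^2)$ level-$i$ nodes in this range, and $\sum_iK_i^2r_i^{-\zeta}<\infty$ by (2.3). For small enough $\eta$, Lemma 6 gives $\mathbb P(I_x)\ge1/2$. By (2.4),
$$\mathbb P(U_h\ne\varnothing)\le32\ell^2\eta\,r_h^{-\zeta}\to0 .$$

Each node of $F_i(s')$ is within $2r_i$ of a node of $F_0(s')$. Two level-$i$ nodes in a common gadget are within $2r_{i+1}$ of each other. So Lemma 5 applies to $s'$ whenever $U_h=\varnothing$ and $I_x$ holds for all $x\in F_0(s')$. These events are decreasing, and Harris's inequality gives
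$$P(s')\ge2^{-|F_0(s')|}\,\mathbb P(U_h=\varnothing).$$
Lemma 4 completes the proof. ∎

## 4 Peierls argument

### 4.1 The witness

Link two nodes of the same level $i<h$ if they lie in a common gadget, and link each node to the nodes in its gadget. Given $s$, consider the graph induced on $F_0\sqcup\dots\sqcup F_h$. The *witness* of $s$ is the union $T_0\sqcup\dots\sqcup T_h$ of the components that meet $F_h$, together with the jumps of $s_0$ on $T_0$. Its *weight* is $|T_0|$.

**Lemma 7.** *There is a spin configuration $s'$ whose level-0 jumps equal those of $s$ on $T_0$ and vanish elsewhere.*

*Proof.* We construct configurations $s'_i$ whose jumps equal those of $s_i$ on $T_i$ and vanish elsewhere. Start with $s'_h=s_h$.

Given $s'_{i+1}$, the configuration $y=s_{i+1}+s'_{i+1}$ has faults only in $F_{i+1}\setminus T_{i+1}$. Let $\hat y$ be a lift of $y$. Then $s_i+\hat y$ has value $s'_{i+1}$.

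Let $B$ be the set of nodes whose gadget meets $F_i\setminus T_i$. By the definition of links, $B$ contains $F_{i+1}\setminus T_{i+1}$, it is disjoint from $T_{i+1}$, and its gadgets miss $T_i$. In particular, a cable with exactly one endpoint in $B$ has no faults.

Apply Lemma 2 to $s_i+\hat y$, $s'_{i+1}$ and $B$, and call the result $s'_i$. It has no faults in the gadgets of $B$. Elsewhere it has the jumps of $s_i$, which there are exactly those on $T_i$. Finally, choose spins with parities $s'_0$. ∎

A *pattern* is a family of node sets $(T_i)$, with jumps specified on $T_0$, that has two properties. Every member is connected to $T_h$ by links within the family, and the gadget of each node of $T_{i+1}$ contains more than $f_i$ nodes of $T_i$. Every witness is a pattern, and the set of patterns does not depend on the top gate maps. Since a node lies in at most two gadgets, $|T_{i+1}|\le2|T_i|/f_i$. Hence
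$$|T_i|\le|T_0|/d_i . \tag{4.1}$$

**Lemma 8.** *There are at most $e^{c_1(w+1)}$ patterns of weight at most $w$, where $c_1$ is absolute.*

*Proof.* Add a root linked to all top nodes. Give a level-$i$ node the activity $\lambda_i=1/(100K_i^2)$ for $i<h$, and put $\lambda_h=1/(100\ell^2)$. The nodes linked to any one node, or to the root, have total activity at most $1/3$.

Sum, over all trees of links growing from a given vertex, the product of the activities of their other vertices. By induction on depth this sum is at most $3$, since $\prod(1+3\lambda)\le\exp(1)<3$. Each family $(T_i)$ has a spanning tree from the root, so $\sum_{(T_i)}\prod_i\lambda_i^{|T_i|}\le3$.

By (4.1), each product with $|T_0|\le w$ is at least
$$\exp\Big(-w\sum_i d_i^{-1}\log(1/\lambda_i)\Big)=e^{-O(w)} .$$
The jumps on $T_0$ contribute a further factor of at most $2^{80w}$. ∎

**Lemma 9.** *The jumps of $s_h$ vanish outside $T_h$ and are determined by the witness. The target jump at a gate is a function of the witness and the map of that gate only. Control jumps and jumps at ends are functions of the witness only.*

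*Proof.* Consider one replacement and a coarse node $v$. Two configurations with the same jumps in the gadget of $v$ differ by one with no faults there. By (2.2) and Lemma 1, their values have the same jump at $v$. So this jump is a function of the jumps in the gadget. All cables of a level use the same maps, so the function depends on the coarse maps only through the one at $v$.

For a control jump, apply the same argument to the control strands and their two cables. If these cables have no faults and the core has no control jumps, then the two values agree, whatever the gate map is. So the control jump at $v$ is a function of the jumps in those cables and the control jumps in the core, and this function does not involve the gate map.

If $v\in T_{i+1}$, all nonzero jumps of $s_i$ in its gadget lie in $T_i$. The claim follows by induction on the level, together with $T_h=F_h$. ∎

We extend these functions by zero to arguments that cannot occur, so that they are defined on all patterns.

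### 4.2 The top-level code and the decoder

Let $x^{(j)}\in E_h^\ell$ be the vector of horizontal symbols of $s_h$ entering column $j$, for $1\le j\le10\ell$. Two vectors are *close* if they differ in at most $\ell/20$ symbols.

Put $w=\lfloor c_2\nu\rfloor$, where the absolute constant $c_2\le1/800$ is small enough that, for large $L$,
$$(10\ell)^2e^{c_1(w+1)}\le2^{\nu/10}.$$

**Lemma 10.** *There are a subspace $\mathcal C\subset E_h^\ell$ of dimension $k=\lfloor\nu/2\rfloor$ and top gate maps such that:*

*(a) every $b\in\mathcal C$, placed on the horizontal lines, extends to a solution of $\mathcal N_h$;*

*(b) distinct elements of $\mathcal C$ differ in more than $\ell/10$ symbols;*

*(c) if the witness of $s$ has weight at most $w$, then some $b\in\mathcal C$ is close to $x^{(j)}$ for more than $6\ell$ columns $j$.*

*Proof.* By Lemma 9, a pattern determines every difference $x^{(j)}+x^{(j')}$, independently of the top gate maps. Let $\mathcal S$ be the set of sums of such a difference, for a pattern of weight at most $w$, and a vector with at most $\ell/10$ nonzero symbols. Then
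$$|\mathcal S|\le2^{\nu/10}\cdot2^\ell\,2^{\nu/10}\le2^{\nu/4}.$$
A random $k$-dimensional subspace contains a given nonzero vector with probability at most $2^{-\nu/2}$. So we can fix $\mathcal C$ with $\mathcal C\cap\mathcal S=\{0\}$. This gives (b).

The gate maps of column $j$ form a linear map $M_j:E_h^\ell\to E_h$. Choose the $M_j$ independently and uniformly among the maps that vanish on $\mathcal C$. This gives (a). Summing the jumps along the pinned line $j$ shows that every configuration satisfies
$$M_jx^{(j)}=\text{the sum of the target jumps and end jumps in column }j. \tag{4.2}$$

Fix a pattern of weight at most $w$ and the vector $x^{(1)}$. They determine all $x^{(j)}$. Call a column *far* if $x^{(j)}$ is close to no codeword, and *crowded* if more than $\ell/20$ of its gates lie in $T_h$. By (2.3), (2.4) and (4.1),
$$|T_h|\le w/d_h\le40c_2\ell^2\le\ell^2/20 .$$
So fewer than $\ell$ columns are crowded.

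Consider a far column that is not crowded, and let $I$ be the set of rows of its gates in $T_h$. Condition on the maps of those gates. By Lemma 9, this fixes the right side of (4.2). It fixes $M_j$ only on $\mathcal C+E_h^I$, which does not contain $x^{(j)}$. So (4.2) holds with probability $2^{-\kappa_h}$, independently for different columns.

If at least $4\ell$ columns are far, then at least $3\ell$ are far and not crowded. All their equations hold with probability at most $2^{-3\nu}$. There are at most $2^{\nu/10+\nu}$ choices of the pattern and $x^{(1)}$. Hence we can fix the gate maps so that every configuration with witness weight at most $w$ has fewer than $4\ell$ far columns.

Each remaining column is close to a codeword. The sum of two such codewords lies in $\mathcal C\cap\mathcal S$, so they are all equal. This proves (c). ∎

By (b), the codeword in (c) is unique. Let $A_b$ be the set of configurations with witness weight at most $w$ and codeword $b$. Let $A_*$ be the set with witness weight above $w$. These sets partition the configurations and are $\mathcal G$-invariant.

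No single spin flip joins $A_b$ to $A_{b'}$ when $b\ne b'$. Indeed, a flip changes at most one edge at each level, since the sections of different cables occupy disjoint edges. It therefore changes at most one $x^{(j)}$. Two sets of more than $6\ell$ columns share at least two columns, so one shared column is unchanged, and (b) gives $b=b'$.

### 4.3 Memory lifetime

*Proof of Theorem 1.* Take $q$ from Theorem 3. Fix a pattern of weight $j$ that occurs as a witness, and take $s'$ from Lemma 7. The set of configurations with the prescribed jumps on $T_0$ is $\mathcal G$-invariant. On this set, the injection $s\mapsto s+s'$ lowers $H$ by at least $j$. By Theorem 3, it raises $\beta V_{\rm eff}$ by at most $j\log2+\epsilon_L$. So the set has probability at most $e^{\epsilon_L}(2e^{-\beta})^j$.

For $\beta$ above an absolute constant and $L$ large, Lemma 8 now gives
$$\pi(A_*)\le\sum_{j>w}e^{c_1(j+1)+\epsilon_L}(2e^{-\beta})^j\le e^{-\beta w/2}. \tag{4.3}$$

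Given $b,b'\in\mathcal C$, lift the top solution for $b+b'$ to a spin configuration $g$ with $H(g)=0$. Adding $g$ preserves $H$ and the witness, and it maps $A_b$ onto $A_{b'}$. Theorem 3 gives $\pi(A_{b'})\ge e^{-\epsilon_L}\pi(A_b)$. Together with (4.3), this proves (i).

The dynamics can leave $A_b$ only by entering $A_*$. It is reversible and its flip rates are at most one. So the stationary process enters $A_*$ at most $tN\pi(A_*)$ times in expectation by time $t$, where $N=O(qL^2)$ is the number of spins. Conditioning on a start in $A_b$ gives
$$\mathbb P(\text{leave }A_b\text{ by time }t)\le\frac{tN\pi(A_*)}{\pi(A_b)}\le tN\,2^{k+1}e^{-\beta w/2}.$$
Both $k$ and $w$ are of order $L$, with absolute constants. Taking $\beta_c$ large enough proves (ii). ∎

## Appendix A. Proof of Lemma 1

**Random data.** Write $W=E^{n-2m}\times E^m\times E^m$. Choose independent uniformly random linear maps $G,J,B$ of the appropriate sizes, and define
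$$\Gamma v=(Gv,\ v,\ (JG+B)v),\qquad \Sigma(z,u,c)=c+Jz+Bu .$$
Then $\Sigma\Gamma=0$. Put $D=\operatorname{im}\Gamma$ and $C=\ker\Sigma$. Let $\mu_j=\Gamma P_j$ and $\chi_j=Q_j\Sigma$, with independent uniform linear maps $P_j:E\to E^m$ and $Q_j:E^m\to E$.

The dual data have the same form, with the last two blocks of $W$ exchanged. The triple $(G,J,B)$ is replaced by $(J^T,G^T,(JG+B)^T)$, which is again uniform. The estimates below do not use the order of the strands or rungs, so they also apply to the dual.

An *elementary error* is a vector of weight at most one, or a mask vector $\mu_j\xi$ restricted to a final segment of the strands. There are at most $K^2|E|\le|E|^2$ of them. Let $\mathcal E(p)$ be the set of sums of at most $p$ elementary errors.

A jump on a strand adds an error of the first kind, and a jump on a mask adds one of the second kind. So in a cable with $p$ faults, any two sections differ by an element of $D+\mathcal E(2p)$.

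We claim that the following hold with high probability.

- **(P1)** Nonzero vectors of $C$ have weight above $m/4$.
- **(P2)** $\mathcal E(m/4)\cap C\subseteq D$.
- **(P3)** Every configuration of a cable with at most $f$ faults has a clean section.

For (P1), a nonzero vector lies in $C$ with probability at most $|E|^{-m}$. There are at most $|E|^{m/2}$ vectors to consider.

For (P2), condition on $G$ and the $P_j$. Write $\theta=(z,u)$, and let $S_1,\dots,S_m:E^{n-m}\to E$ be the independent uniform block rows of $(J,B)$. A vector of $C$ lies in $D$ exactly when its $\theta$-part lies in $D_0=\{(Gv,v)\}$.

Fix one of the at most $|E|^{m/2}$ formal sums of $m/4$ elementary errors. Its $\theta$-part does not depend on the $S_p$. Apart from at most $m/4$ positions $p$, its $p$-th symbol in the last block is $S_p\theta_p$, where $\theta_p\in D_0$ also does not depend on the rows. If the sum lies in $C\setminus D$, then $\theta\notin D_0$, and $S_p(\theta+\theta_p)=0$ at each of these $3m/4$ or more positions. This has probability at most $|E|^{-3m/4}$. So (P2) fails with probability at most $|E|^{-m/4}$.

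For (P3), condition on everything except the $Q_j$. The sequence $\Sigma x(0),\dots,\Sigma x(4m)$ is determined by $\Sigma x(0)$ and the list of faults with their jumps. There are at most $|E|^{m+3f}$ choices. At least $2m-f$ checks have no fault. If no section is clean, each of these is satisfied with probability $1/|E|$, independently. So (P3) fails with probability at most $|E|^{4f-m}$.

Fix data for which (P1)–(P3) and their duals hold.

**Part (a).** Without faults, all sections agree modulo $D$, so they are all clean by (P3). The images of the $\mu_j$ span $D$. Otherwise some $z\notin D^\perp$ would be annihilated by every $\mu_j^T$. The dual cable with all sections equal to $z$ would then be fault-free with no clean section, contradicting the dual of (P3). So suitable mask symbols join any two ports in the same class, and the checks then have fault-free fillings.

**Part (b).** Suppose the gadget has at most $f$ faults. By (P3), each of its cables takes its value from a clean section.

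At a pinned end, this section lies in $D+\mathcal E(2f)$, and hence in $D$ by (P2). On the control line of a gate, the two clean sections differ by an element of $D+\mathcal E(2f)$, so their values agree. It remains to treat the target line, by a suitable choice of $\hat M$.

Let $x$ be the clean section of the incoming control cable. The $j$-th target strand sees a control vector $x+d+\varepsilon_j$. Here $d\in D$, and $\varepsilon_j$ is the sum of a fixed $\varepsilon\in\mathcal E(2f)$ and the control jumps in the core before strand $j$.

Any two $\varepsilon_j$ differ by a vector of weight at most $f$. By (P1) and (P2), those that lie in $C$ are equal to a single $\varepsilon_*\in D$. Put $\varepsilon_*=0$ if there are none. Define $\psi\in W$ and a set $I$ of strands by
$$\psi_j=\big(\hat M(\varepsilon_j+\varepsilon_*)\big)_j,\qquad I=\{j:\varepsilon_j\notin C\}.$$
Then $\psi$ is supported on $I$. The clean target sections $y,y'$ satisfy
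$$y'+y+\hat Mx\in D+\psi+\varepsilon'\qquad\text{for some }\varepsilon'\in\mathcal E(2f).$$
Hence $\psi+\varepsilon'\in C$, and we must show that it lies in $D$. If $|I|\le m/8$, this follows from (P2).

To exclude $|I|>m/8$, choose $\hat M$ uniformly among the maps that preserve $C$ and $D$ and induce $M$. This distribution is invariant under adding $R\Sigma$, for any linear $R:E^m\to W$. So, for fixed $\varepsilon$ and fixed control jumps, the symbols $\psi_j$ with $j\in I$ are independent and uniform. By (P1), for fixed $\varepsilon'$ the event $\psi+\varepsilon'\in C$ then has probability at most $|E|^{-m/8}$.

There are at most $|E|^{4f}\cdot|E|^{2f}\cdot|E|^{4f}=|E|^{m/10}$ choices of $\varepsilon$, the control jumps and $\varepsilon'$. The total failure probability is at most $|E|^{-m/40}<1/2$. The transpose $\hat M^T$ is uniform in the corresponding dual family, so one choice works for both networks. ∎

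## Appendix B. Proof of Lemma 6

Assume $\Lambda\ge1$. Fix $\alpha\in(1/a,1)$, and put $\zeta=(a\alpha-1)/2$ and $\delta=e^{-2\Lambda}/2$. Each spin is unerased with probability at least $2\delta$, and
$$\sum_{X\ni x,\ |X|>u}p_X\le2\Lambda u^{-a}\qquad(u>0). \tag{B.1}$$

**A concentration bound.** Fix a set $S$ of spins and a class of supports of size at most $u$. Let $Z$ count the spins of $S$ erased by this class, and put $\mu=\sum_Xp_X|X\cap S|$, summed over the class. Then $\mathbb EZ\le\mu$, and
$$\mathbb E\,e^{\theta(Z-\mathbb EZ)}\le e^{\theta^2u\mu}\qquad(0<\theta\le1/u). \tag{B.2}$$
To see this, reveal the supports one at a time. The martingale increment for $X$ has absolute value at most $|X\cap S|\le u$ and conditional variance at most $p_X|X\cap S|^2$. Now use $e^x\le1+x+x^2$ for $|x|\le1$.

**A tree of erasures.** The region of a level-$j$ node meets the regions of at most $162$ level-$j$ nodes. So from more than $f_j$ such nodes we can select $f_j/200=d_{j+1}/d_j$ with disjoint regions.

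If $v\in U_i$, descending through gadgets therefore gives a tree whose level-$j$ layer consists of $d_i/d_j$ nodes of $U_j$ with disjoint regions. The number of possible level-$j$ layers is at most
$$\prod_{l=j}^{i-1}(2K_l^2)^{d_i/d_l}\le\exp\big(O(j+1)\,d_i/d_j\big). \tag{B.3}$$

Choose one exposed bit at each leaf. This gives a set $S$ of $P=qd_i$ erased spins, with $e^{O(d_i)}$ possibilities. Let $S_j\supseteq S$ be the set of spins owned by the regions of the level-$j$ layer. Then $|S_j|=O(Pr_j^2/d_j)$.

Put $u_j=ur_j^\alpha$, where $u\ge1$ is chosen below. Since $\sum_{j\ge1}(j+1)^{-2}<2/3$, at least one of the following occurs.

1. Supports of size at most $u$ erase at least $(1-\delta)P$ spins of $S$.
2. For some $1\le j\le i$, supports with $u_{j-1}<|X|\le u_j$ erase at least $y_j=\delta P/(j+1)^2$ spins of $S_j$.
3. Supports of size above $u_i$ erase at least $\delta P/3$ spins of $S_i$.

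**Choice of $u$.** The set $S_i$ depends only on $v$. By (B.1) and Markov's inequality, case 3 has probability
$$O(\Lambda\delta^{-1}u^{-a})\,r_i^{2-a\alpha}/d_i .$$
Since $r_i^{2-a\alpha}/d_i=r_i^{-2\zeta+o(1)}$, this is at most $\frac12\eta r_i^{-\zeta}$ for all $i$ once $u$ is large.

In case 2, for a fixed layer, (B.1) gives
$$\mu/y_j=O(\Lambda\delta^{-1}u^{-a})\,(j+1)^2r_j^2\,d_j^{-1}r_{j-1}^{-a\alpha}.$$
The factor depending on $j$ is bounded, by (2.3) and $a\alpha>1$. So we may also require $\mu\le y_j/4$ for all $j$. Neither requirement on $u$ involves $q$.

**Choice of $q$.** For a fixed layer, (B.2) with $\theta=1/u_j$ bounds the probability of case 2 by
$$e^{-y_j/(2u_j)}=\exp\Big(-\frac{\delta qd_i}{2u(j+1)^2r_j^\alpha}\Big).$$
In case 1, for a fixed $S$, we have $\mathbb EZ\le(1-2\delta)P$ and $\mu\le2\Lambda P$. Taking $\theta=\delta/(4\Lambda u)$ bounds its probability by $\exp(-\delta^2qd_i/(8\Lambda u))$.

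The sequence $(j+1)^3r_j^\alpha/d_j$ is bounded, since $\alpha<1$. So for large $q$, the counts of layers in (B.3) and of sets $S$ use up at most half of each exponent. Cases 1 and 2 then have total probability at most
$$(i+1)\exp\Big(-\frac{c_3\,q\,d_i}{(i+1)^2r_i^\alpha}\Big)\le(i+1)\exp\big(-c_4\,q\,r_i^{(1-\alpha)/2}\big),$$
where $c_3,c_4>0$ do not depend on $q$ or $i$. For large $q$, this is at most $\frac12\eta r_i^{-\zeta}$ for every $i$. ∎

## Appendix C. Proof of Theorem 2

Here $\pi=\pi_H$, and $\mathcal D$ is the Dirichlet form of Glauber dynamics. Constants may depend on the range $\rho$, the spin density and the interaction bound.

In a box of side $p$ with any boundary condition, the standard canonical-path estimate [19] gives
$$\operatorname{Var}(\phi)\le e^{c_0(1+\beta)p}\,\mathcal D(\phi). \tag{C.1}$$
To obtain it, join two configurations by flipping their differing spins in lexicographic order. The endpoints can be recovered from a step of the path and the complementary configuration. The energies of these two pairs differ only through the $O(p)$ spins near the current cut, so the congestion is $e^{O((1+\beta)p)}$.

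Letting $t\to0$ in the exit bound gives $\mathcal D(1_{A_b})\le e^{-\gamma L}\pi(A_b)$. Thus
$$\mathcal D(1_A)\le\sum_b\mathcal D(1_{A_b})\le e^{-\gamma L}.$$
Since $\pi(A)\to1/2$, applying (C.1) to the whole square gives $\gamma\le c_0(1+\beta)$.

Next we read the stored value from a sparse grid, adapting the decomposition of Bravyi, Poulin and Terhal [20]. Put $p=\lfloor\gamma L/(2c_0(1+\beta))\rfloor$. For $0\le j<\lfloor p/\rho\rfloor$, let $\Gamma_j$ consist of the spins at sites with at least one coordinate in $[j\rho,(j+1)\rho)$ modulo $p$. There are $\Theta(L)$ grids, each has $O(L)$ spins, and each spin lies in at most two.

Conditioned on one grid $\Gamma$, its cells are independent. By (C.1) and tensorization,
$$\mathbb E\operatorname{Var}(\phi\mid s_\Gamma)\le e^{\gamma L/2}\,\mathcal D(\phi). \tag{C.2}$$

Summing (C.2) over $\phi=1_{A_b}$ gives $\mathbb E\sum_b\pi(A_b\mid s_\Gamma)^2\ge1-o(1)$. The left side is at most $2^{|\Gamma|}\max_b\pi(A_b)$. By (i), $k\le|\Gamma|+2=O(L)$.

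Finally, let $\phi_j$ be the indicator that $\pi(A\mid s_{\Gamma_j})\ge1/2$. It depends only on the spins in $\Gamma_j$. By (C.2), $\pi(\phi_j\ne1_A)\le2e^{-\gamma L/2}$. So the event $Y$ that some $\phi_j$ differs from $1_A$ has probability $O(Le^{-\gamma L/2})$.

Set $\beta V=-\lambda\sum_j\phi_j$, with $\lambda=c_5L^{-a}$. For small enough $c_5>0$ we have $\beta\|V\|_a\le\Lambda$, and $\theta=\lambda\lfloor p/\rho\rfloor$ satisfies $\theta\asymp L^{1-a}$ and $\theta\le\gamma L/4$. Outside $Y$ we have $\beta V=-\theta1_A$. Therefore
$$\frac{\pi_{H+V}(A)}{\pi_{H+V}(A^c)}\ge\frac{e^\theta\big(\pi(A)-\pi(Y)\big)}{\pi(A^c)+e^\theta\pi(Y)}=(1-o(1))\,e^\theta .$$
For $a\le1$, $\theta$ is bounded away from zero, so this is at least $e^{\theta/2}$ for large $L$. ∎
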